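\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title[Poles of the scattering matrix]{The poles of the scattering matrix of a Poincar\'e--Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of the results}

This paper determines the order of every pole of the scattering matrix of a conformally compact Einstein manifold in the physical half-plane. Graham and Zworski \cite{GZ} proved that the conformally invariant powers of the Laplacian, the operators $P_k$ of \cite{GJMS}, are residues of a scattering matrix. Their metrics are smooth and even at infinity, and when the dimension $n$ of the boundary is even their theorem covers $k\le n/2$. An Einstein metric generally has a logarithmic term if $n$ is even, and an odd term if $n$ is odd. We show that the logarithm produces poles of explicit, unbounded order, and that the leading coefficient is a conformally invariant operator for \emph{every} $k$.

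Let $X$ be a compact connected manifold of dimension $n+1\ge4$ with boundary $M$. We call a metric $g$ on its interior \emph{Poincar\'e--Einstein} if it has a $C^2$ conformal compactification, its conformal infinity $[h]$ is smooth, and $\Ric(g)=-ng$ near $M$. By \cite[Theorem A]{CDLS}, each representative $h$ gives a collar $[0,x_0)\times M$, of class $C^{1,\lambda}$ up to $M$ for any $\lambda<1$, in which
\begin{equation}\label{normal}
g=x^{-2}(dx^2+h_x),\qquad h_0=h.
\end{equation}
Here $h_x$ is a smooth function of $x$ for $n$ odd, and of $(x,x^n\log x)$ for $n$ even. According to \cite[Chapter 4]{FG},
\[
h_x=h+(\text{even powers below }x^n)+
\begin{cases}E\,x^n\log x+O(x^n),& n\text{ even},\\ E\,x^n+O(x^{n+1}),& n\text{ odd},\end{cases}
\]
where $E$ is trace-free and divergence-free. For $n$ even, $E$ is a non-zero constant multiple of the obstruction tensor of $h$. For $n$ odd, it is not locally determined by $h$.

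The scattering matrix $S(s)$ is defined by solving
\[
(\Delta_g-s(n-s))u=0,\qquad u\sim x^{n-s}(f+\cdots)+x^s(S(s)f+\cdots).
\]
We show in \S\ref{scat} that it is meromorphic in $\Re s>n/2$, and that near any point $s_0=(n+j)/2$ of this half-plane
\begin{equation}\label{laurent}
S(s)=\frac{\Pi(s_0)}{s-s_0}-\sum_{l\ge0}\frac{A_{j,l}}{(s-s_0)^{l+1}}+\text{holomorphic}.
\end{equation}
The operator $\Pi(s_0)$ has finite rank. It vanishes unless $s_0(n-s_0)$ is an $L^2$-eigenvalue of $\Delta_g$, and hence whenever $s_0\ge n$. The $A_{j,l}$ are formally self-adjoint differential operators, which vanish unless $j\in\NN$. Put
\[
c_k=\frac{(-1)^k}{2^{2k}k!(k-1)!},\qquad
m(k)=\begin{cases}2k/n-1&\text{if $2k/n$ is an odd integer},\\ \lfloor 2k/n\rfloor&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{t1}
Let $(X,g)$ be Poincar\'e--Einstein with $n\ge4$ even. Then $A_{j,l}=0$ for odd $j$, and the following holds for every $k\in\NN$.

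\textup{(a)} $A_{2k,0}$ has principal part $c_k\Delta^k$. We have $A_{2k,l}=0$ for $l>m(k)$, and for all $l\ge1$ if $E\equiv0$. For $l\le m(k)$, the order of $A_{2k,l}$ is at most $2k-nl$, with equality at every point where $E\ne0$. In particular, if $E\not\equiv0$ then
\[
S(s)\text{ has a pole of order exactly } m(k)+1\text{ at } s=n/2+k.
\]

\textup{(b)} The operator $\cP_k=c_k^{-1}A_{2k,m(k)}$ is a natural differential operator determined by $h$ alone. On every conformal manifold of dimension $n$ it satisfies
\begin{equation}\label{inv}
\widehat\cP_k=e^{(-n/2-k)\Upsilon}\,\cP_k\,e^{(n/2-k)\Upsilon},\qquad \hat h=e^{2\Upsilon}h.
\end{equation}
For $k\le n/2$ it is the operator $P_k$.
\end{thm}

The range $k\le n/2$, where $m(k)=0$, is that of \cite{GZ}. For $n=4$ and non-vanishing Bach tensor, the orders of the poles at $s=3,4,5,\dots$ are $1,1,2,3,3,3,4,5,5,5,\dots$. A closed formula for $\cP_k$ is given in \eqref{closed}. With $P_{ij}$ the Schouten tensor, the first double pole and the first triple pole have the coefficients
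\begin{equation}\label{examples}
A_{n+2,1}=-\frac{E^{ij}(\nabla_i\nabla_j+P_{ij})}{4(n+2)},\qquad
A_{2n,2}=\frac{n^2|E|^2}{128(n-1)} .
\end{equation}

Gover and Hirachi \cite{GH} proved that there is no natural conformally invariant operator with principal part $\Delta^k$ when $n$ is even and $k>n/2$. The residue $A_{2k,0}$ does have that principal part, up to the factor $c_k$, and the higher Laurent coefficients measure its failure to be invariant.

\begin{cor}
Let $n$ be even and fix $k>n/2$. The following are equivalent: the obstruction tensor vanishes; the pole of $S(s)$ at $n/2+k$ is simple; the residue at this pole transforms as in \eqref{inv}.
\end{cor}

In odd dimensions the poles stay simple, and we find the exact range in which the evenness assumption of \cite{GZ} can be dropped.

\begin{thm}\label{t2}
Let $(X,g)$ be Poincar\'e--Einstein with $n\ge3$ odd. Then $A_{j,l}=0$ for $l\ge1$.

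\textup{(a)} $A_{2k,0}-c_kP_k$ vanishes for $k<n$. For $k\ge n$ its order is at most $2k-2n$.

\textup{(b)} For odd $j$, $A_{j,0}$ vanishes if $j\le n$. If $j\ge n+2$ its order is at most $j-n$.

Both bounds are attained at every point where $E\neq0$, and both operators vanish if $E\equiv0$.
\end{thm}

These two theorems also determine where $S(s)$ is meromorphic in the other half-plane.

\begin{thm}\label{t3}
Let $(X,g)$ be Poincar\'e--Einstein, $n\geq3$. Then $S(s)$ continues meromorphically to $\CC\setminus\{-1,-2,\dots\}$, and $S(n-s)=S(s)^{-1}$. If $E\equiv0$, it is meromorphic in $\CC$. If $E\not\equiv0$, then:

\textup{(a)} $S(s)$ fails to be meromorphic at every negative integer.

\textup{(b)} Real poles of $S(s)$ accumulate at $-1$ from both sides. For $n$ odd they do so at every negative integer. For $n$ even they accumulate at $n/2-k$, from at least one side, whenever $m(k)$ is odd.
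\end{thm}

One question is left open. When $n$ and $m(k)>0$ are both even, we do not decide whether the singularity at $n/2-k$ is isolated or is a limit of poles.

The closest earlier work is that of Marazzi \cite{Ma}. He carried the construction of \cite{GZ} over to polyhomogeneous metrics, observed that logarithms raise the order of the poles, and studied essential singularities of the resolvent. In the physics literature, Schwimmer and Theisen \cite{ST} related multiple logarithms for operators of dimension $s>n$ to the theorem of \cite{GH}, and worked out the case $n=4$, $s=5$. For smooth metrics, Guillarmou \cite{Gu} proved that the resolvent is meromorphic in $\CC$ with poles of finite rank exactly when the metric is even. This covers the case $E\equiv0$ of Theorem \ref{t3}. He also showed that essential singularities are generic, and gave examples of accumulating poles. To our knowledge, the exact orders at all $k$, the family $\cP_k$, and the location of all the singularities for each Einstein metric are new.

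Counting derivatives gives upper bounds for the orders of the poles. The difficulty is to exclude cancellation, for all $k$ and all non-zero values of $E$. We do this in \S\ref{ex} for the anti-de Sitter Kasner metrics, where all the contributions turn out to have the same sign. In \S\ref{scat} we develop the scattering theory needed in the presence of logarithms. In \S\ref{conf} we show that the Kasner metrics compute the principal symbols of the $A_{j,l}$ in general, and the theorems are proved in \S\ref{pr}.

Throughout, $\NN=\{1,2,\dots\}$, Laplacians are non-negative, and pairings are bilinear. We write
\[
\gamma=s-n/2,\qquad \theta=x\pa_x,\qquad L=\log x.
\]
Meromorphy of $S(s)$ refers to operators $\CI(M)\to\mathcal D'(M)$, and poles may have infinite rank.

\section{A model example}\label{ex}

For a metric \eqref{normal}, put $v=dv_{h_x}/dv_h$ and write
\[
\tfrac12h_x^{-1}\theta h_x=Z+\tfrac an I,\qquad \tr Z=0,\qquad a=\theta\log v .
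\]
The trace-free tangential part and the normal part of the Einstein equation are
\begin{equation}\label{einstein}
(\theta-n+a)Z=x^2\Ric^\circ(h_x),\qquad (\theta-2)a+\tfrac1n a^2+\tr Z^2=0,
\end{equation}
where $\Ric^\circ$ is the trace-free Ricci endomorphism. We have $\Delta_g=-\theta^2+(n-a)\theta+x^2\Delta_{h_x}$. Conjugating by $v^{1/2}$, as in \cite{FG2}, gives
\begin{equation}\label{D}
\begin{gathered}
D_s:=v^{1/2}(\Delta_g-s(n-s))v^{-1/2}=-\theta^2+n\theta-s(n-s)-V,\\
V=-U-x^2v^{1/2}\Delta_{h_x}v^{-1/2},\qquad U=\tfrac12(\theta-n)a+\tfrac14a^2 .
\end{gathered}
\end{equation}

Suppose that $V\sim\sum_{i\ge2}V_ix^i$ has no logarithms. A formal solution $x^{n-s}\sum w_ix^i$ of $D_sw=0$ satisfies $i(2\gamma-i)w_i=\sum_{i'} V_{i'}w_{i-i'}$. If $2\gamma=j\in\NN$, the right side for $i=j$ is $\Theta_j(V)w_0$, where
\begin{equation}\label{Theta}
\Theta_j(V)=\sum_{i_1+\dots+i_p=j}\frac{V_{i_p}\cdots V_{i_1}}{\prod_{q=1}^{p-1}J_q(j-J_q)},\qquad J_q=i_1+\dots+i_q .
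\end{equation}
Sums of this kind underlie Juhl's formulae for $P_k$; see \cite{J}, \cite{FG2}.

Now take $M=\RR^n$, and let $b$ be a constant trace-free symmetric matrix. Substitution shows that the classical Kasner solution
\[
v=1-\mu^2x^{2n},\qquad Z=\frac{b\,x^n}{v},\qquad \mu^2=\frac{\tr b^2}{4n(n-1)},
\]
satisfies \eqref{einstein} with $\Ric^\circ(h_x)=0$. On $e^{iy\cdot\xi}$ the operator $V$ acts as multiplication by
\begin{equation}\label{kasner}
\frac{n^2\mu^2x^{2n}}{v^2}-x^2v^{-2/n}\Big\langle\exp\Big(-\frac{2b}{n}\sum_{i\ge0}\frac{\mu^{2i}x^{(2i+1)n}}{2i+1}\Big)\xi,\xi\Big\rangle .
\end{equation}
For this $V$ we write $\Theta_j(V)=\sum_l\kappa_{j,l}(b,\xi)$, where the polynomial $\kappa_{j,l}$ is homogeneous of degree $l$ in $b$ and of degree $j-nl$ in $\xi$. In particular $\kappa_{2k,0}=4kc_k|\xi|^{2k}$.

\begin{prop}\label{positive}
Suppose that $j-nl$ is positive and even, or that $j=nl>0$ with $l$ even. Let $b\ne0$, and let $\xi$ be an eigenvector of $b$ with negative eigenvalue. Then
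\[
(-1)^{(j-nl)/2}\kappa_{j,l}(b,\xi)>0 .
\]
\end{prop}

\begin{proof}
Such a $\xi$ exists because $\tr b=0$. In the first term of \eqref{kasner}, the coefficient of $x^{2nq}$ is positive for each $q\ge1$. The second term is $-x^2|\xi|^2$ times a series in $x^n$ all of whose coefficients are positive. The denominators in \eqref{Theta} are positive too. Hence every contribution to $\kappa_{j,l}$ has the sign $(-1)^{(j-nl)/2}$. There is at least one contribution: take $(i_1,\dots,i_p)=(nl+2,2,\dots,2)$ if $j>nl$, and $p=1$ if $j=nl$.
\end{proof}

By orthogonal invariance, $\kappa_{j,1}$ is a multiple of $\langle b\xi,\xi\rangle|\xi|^{j-n-2}$. So it takes both signs when $b\ne0$ and $j-n$ is positive and even.

For an Einstein metric with $n$ even, $b$ will be replaced by a multiple of $E\log x$. The higher poles come from the identity $(\ep-\pa_L)^{-1}L^l|_{L=0}=l!\,\ep^{-l-1}$.

\section{Scattering in the presence of logarithms}\label{scat}

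This section uses only \eqref{normal}, the stated regularity of $h_x$, and $h_x=h+O(x^2)$. For smooth metrics its results are known; see \cite{MM}, \cite{GZ}, \cite{Gu}. We follow the scheme of \cite{GZ}, with direct estimates in place of the Mazzeo--Melrose parametrix.

Extend $x$ and $v$ to positive functions on the interior, and put $\cH=L^2(X,v^{-1}dv_g)$. In the collar the measure is $x^{-n-1}dx\,dv_h$. Let $\cH^p$ be the Sobolev spaces of $g$, and $\cH^\infty$ their intersection. Let $\cA^c$ be the space of smooth functions on the interior which are $O(x^c)$ together with all their derivatives in $\theta$ and along $M$. Since $v=1+O(x^2)$, we may define $S(s)$ using $D_s$. Green's identity reads
\begin{equation}\label{green}
\int_X(w_1D_sw_2-w_2D_sw_1)=\lim_{x\to0}x^{-n}\int_M(w_1\theta w_2-w_2\theta w_1)\,dv_h .
\end{equation}

With $\Lambda=(1+\Delta_h)^{1/2}$, we compare $D_s$ to the operator
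\[
D_s^0=-\theta^2+n\theta-s(n-s)+x^2\Lambda^2\quad\text{on }(0,\infty)\times M .
\]
In the collar,
\begin{equation}\label{W}
W:=D_s-D_s^0=x^2W_0+x^4W_2,
\end{equation}
where $W_i$ is a differential operator of order $i$ along $M$ with coefficients in $\cA^0$. The inverse $R_0(s)$ of $D^0_s$ has the kernel $(xx')^{n/2}I_\gamma(x_<\Lambda)K_\gamma(x_>\Lambda)$. The expansion of the Bessel function $K_\gamma$ at $0$ gives the model scattering matrix
\[
S_0(s)=c(s)\Lambda^{2\gamma},\qquad c(s)=2^{-2\gamma}\Gamma(-\gamma)/\Gamma(\gamma).
\]
In $\Re\gamma>0$ the function $c$ has no zeros, and has simple poles at $\gamma=k\in\NN$ with residues $-c_k$.

We fix cutoffs $\chi(x)$ and $\chi_1(x)$ supported in the collar, with $\chi=1$ near $0$ and $\chi_1=1$ on an interval containing the support of $\chi$.

\begin{prop}\label{resolvent}
The resolvent $R(s)=D_s^{-1}$ is meromorphic on $\cH$ for $\Re\gamma>0$, with simple poles where $s(n-s)$ is an eigenvalue. It continues meromorphically to $\Re\gamma>-1/4$ as an operator $x^{1/4}\cH\to x^{-1/4}\cH$. If $F\in\cA^c$ and $c>\Re s+1/2$, then
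\[
R(s)F-x^sG\in\cA^{\Re s+1/2}\quad\text{for some }G\in\CI(M).
\]
If $F$ is holomorphic in $s$, then $G$ is meromorphic, with poles only at those of $R(s)$ and at $n/2$.
\end{prop}

\begin{proof}
For $\Re\gamma>-1/4$, the kernel
\[
\min(z,1)^{1/4}I_\gamma(z_<)K_\gamma(z_>)\min(z',1)^{1/4}
\]
is bounded on $L^2(dz/z)$, by Schur's test and the asymptotics of $I_\gamma$ and $K_\gamma$ at $0$ and $\infty$. Put $z=x\Lambda\ge x$ and use elliptic regularity. It follows that $\chi_1R_0(s)\chi$ is holomorphic from $x^{1/4}\cH^p$ to $x^{-1/4}\cH^{p+2}$. For $\Re\gamma>0$ the same is true without the weights.

Choose a real $s_1$ so large that $R(s_1)$ maps $x^{1/4}\cH$ to $x^{1/4}\cH^2$. Put $\zeta=s(n-s)-s_1(n-s_1)$ and
\[
Q(s)=R(s_1)+\zeta\chi_1R_0(s)\chi R(s_1).
\]
Then $D_sQ(s)=I+\zeta K(s)$, where
\[
K(s)=\big[\chi-1+(D_s\chi_1-\chi_1D_s^0)R_0(s)\chi\big]R(s_1).
\]
By \eqref{W}, $K(s)$ maps $x^{1/4}\cH$ to $x^{7/4}\cH^2$, so it is compact on $x^{1/4}\cH$. For $\Re\gamma>0$ it is likewise compact on $\cH$. Since $\zeta=0$ at $s_1$, analytic Fredholm theory shows that $R(s)=Q(s)(I+\zeta K(s))^{-1}$ is meromorphic. Self-adjointness gives the statement about the poles in $\Re\gamma>0$.

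Let $w=R(s)F$. Elliptic regularity gives $w\in x^{-1/4}\cH^\infty$. The identity
\[
\chi w=R_0(s)\big(\chi F+[D_s,\chi]w-W\chi w\big)
\]
holds for $\Re\gamma>0$, and hence everywhere by continuation. Suppose that $\Lambda^q\chi w\in x^{-1/4}\cH^\infty$. Then $\Lambda^qW\chi w\in x^{7/4}\cH^\infty$, and so $\Lambda^{q+1}W\chi w\in x^{3/4}\cH^\infty$. As $R_0(s)$ commutes with $\Lambda$, we obtain $\Lambda^{q+1}\chi w\in x^{-1/4}\cH^\infty$. By induction and Sobolev embedding, $w\in\cA^{n/2-1/4}$.

We now integrate the equation
\[
(\theta-s)(\theta-n+s)w=-F-Vw
\]
in $x$, noting that $V$ maps $\cA^{c'}$ to $\cA^{c'+2}$. If $|\Re\gamma|<1/4$ and $\gamma\neq0$, one integration gives $w=x^{n-s}G_-+x^sG$ modulo $\cA^{\Re s+1/2}$. The coefficient $G_-$ is meromorphic in $s$. It vanishes for $\Re\gamma>0$, where $w\in\cH$, so it vanishes identically. For any $s$ with $\Re\gamma>0$, the condition $w\in\cH$ excludes the term $x^{n-s}$ in the same way. Each integration then improves the decay of $w$ by almost two orders until the term $x^s$ is reached, and a last integration gives the expansion. All these steps are locally uniform and holomorphic in $s$.
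\end{proof}

Write $V\sim\sum_{i\ge2}x^iV_i(L)$, with $V_i$ polynomial in $L$. The series $x^{n-s}\sum_jx^jp_j(s,L)f$, with $p_0=I$, formally solves $D_su=0$ if
\begin{equation}\label{recursion}
(j+\pa_L)(2\gamma-j-\pa_L)p_j=r_j:=\sum_{i=2}^jV_i(L)p_{j-i}.
\end{equation}
This determines differential operators $p_j$, polynomial in $L$ and rational in $s$, with poles only at $2\gamma\in\{1,\dots,j\}$. Let $u$ be $\chi$ times the sum over $j\le J$, where $J>2\Re\gamma+1$. By Proposition \ref{resolvent}, the solution $P(s)f=u-R(s)D_su$ has the expansion
\begin{equation}\label{poisson}
P(s)f=u+x^sS(s)f\mod\cA^{\Re s+1/2}.
\end{equation}
This defines $S(s)$, meromorphically in $\Re\gamma>-1/4$. If $\Re\gamma>0$ and $s(n-s)$ is not an eigenvalue, then $P(s)f$ is the only solution equal to $u+O(x^{\Re s})$, since two such solutions differ by an element of $\cH$.

The coordinates attached to $\hat h=e^{2\Upsilon}h$ satisfy $\hat x=e^\Upsilon x(1+O(x^{\lambda}))$ and $\hat y=y+O(x)$. For $0<\Re\gamma<1/4$, uniqueness therefore gives
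\begin{equation}\label{covariance}
\widehat S(s)=e^{-s\Upsilon}S(s)e^{(n-s)\Upsilon},
\end{equation}
and this extends to all $s$ by continuation.

\begin{prop}\label{poles}
The expansion \eqref{laurent} holds. For $j\in\NN$, write $(j+\pa_L)^{-1}r_j=\sum_l\rho_l(s)L^l$. Then $\sum_lA_{j,l}(s-s_0)^{-l-1}$ is the polar part at $s_0=(n+j)/2$ of
\[
p_j(s,0)=\sum_l\frac{l!\,\rho_l(s)}{2^{l+1}(s-s_0)^{l+1}} .
\]
\end{prop}

\begin{proof}
Put $\ep=2\gamma-j=2(s-s_0)$. The polynomial $\rho=\sum\rho_lL^l$ is holomorphic near $s_0$, and $p_j=(\ep-\pa_L)^{-1}\rho$. This gives the formula for $p_j(s,0)$. The operator
\[
\tilde p=p_j(s,L)-e^{\ep L}p_j(s,0)=-\int_0^Le^{\ep(L-L')}\rho(s,L')\,dL'
\]
is holomorphic near $s_0$, and it also solves \eqref{recursion}. Hence
\[
\tilde u=\chi x^{n-s}\Big(\sum_{i<j}x^ip_i+x^j\tilde p\Big)f
\]
is holomorphic, and $D_s\tilde u$ is holomorphic with values in $\cA^{s_0+3/4}$. Proposition \ref{resolvent} gives $-R(s)D_s\tilde u=x^sG(s)+\cdots$, and by uniqueness $P(s)f=\tilde u-R(s)D_s\tilde u$. Since $x^{n-s+j}e^{\ep L}=x^s$, we conclude that
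\[
S(s)f=G(s)-p_j(s,0)f .
\]

The function $G$ is holomorphic unless $s_0(n-s_0)$ is an eigenvalue. In that case we argue as in \cite[Proposition 3.6]{GZ}. The residue of $R(s)$ is $(2s_0-n)^{-1}\sum\phi_i\otimes\phi_i$, with real orthonormal eigenfunctions $\phi_i$. Taking residues in Proposition \ref{resolvent} gives $\phi_i=x^{s_0}\phi_i^0+\cdots$. By \eqref{green}, $\int\phi_iD_{s_0}\tilde u=(n-2s_0)\langle\phi_i^0,f\rangle$. So $G$ has a simple pole with residue $\Pi(s_0)f$, where $\Pi(s_0)=\sum\phi_i^0\otimes\phi_i^0$. When $2s_0-n\notin\NN$, the same argument applies with $u$ in place of $\tilde u$.
\end{proof}

\begin{prop}\label{fredholm}
The operator $S(s)$ is symmetric. In $\Re\gamma>0$,
\[
T(s)=c(s)^{-1}\Lambda^{-\gamma}S(s)\Lambda^{-\gamma}
\]
is a meromorphic family of bounded operators on $L^2(M)$, and $T(s)-I$ is compact.
\end{prop}

\begin{proof}
Fix $\nu>\Re\gamma$ and $J>2\nu+1$. We use the approximate solution
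\[
u=x^{n-s}\sum_{j\le J}x^jp_j(s,L)\,\chi(x\Lambda)f,\qquad F=D_su .
\]
It is supported in the collar. For smooth $f$ it agrees with the earlier $u$ modulo $O(x^\infty)$ at $M$. Let $u'$, $F'$ correspond to $f'$. Applying \eqref{green} to $u'$ and $R(s)F=-x^sS(s)f+\cdots$ gives
\begin{equation}\label{form}
2\gamma\langle S(s)f,f'\rangle=\int_X(R(s)F)F'-\int_Xu'F .
\end{equation}
By \eqref{green}, $\int(u'F-uF')$ is the limit of a finite sum of terms $x^{j-2\gamma}L^e$. For $2\gamma\notin\NN$ none of these is constant, so the limit is zero. Thus $S(s)$ is symmetric.

Let $u_0$, $F_0$, $p_j^0$ be the corresponding objects for $D_s^0$. They satisfy \eqref{form} with $S_0$ and $R_0$. For $w$ depending linearly on $f$, write $w=O(\delta,q)$ if, for all real $\sigma$,
\[
\|w(x)\|_{H^\sigma(M)}\le C_\sigma x^{n-\Re s+\delta}\,\|(x\Lambda)^q1_{x\Lambda\le x_0}f\|_{H^\sigma(M)} .
\]
We claim that
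\[
u=O(0,0),\quad u-u_0=O(1,0),\quad F=O(0,J-1),\quad F-F_0=O(1,J-1).
\]
Indeed, $p_j^0$ is a multiple of $\Lambda^j$, and by \eqref{W} and induction $p_j-p_j^0$ has order at most $j-2$. This gives the first two bounds. It also covers the terms of $F$ in which $\theta$ falls on $\chi(x\Lambda)$, since $x\Lambda$ is bounded below on their support. The other terms of $F_0$ are multiples of $x^{n-s}(x\Lambda)^q\chi(x\Lambda)f$ with $q>J$. Each of the other terms of $F-F_0$ has the form $x^{n-s}Y\chi(x\Lambda)f$, where $Y$ is a differential operator of some order $i$ whose coefficients are $O(x^{\max(J+1,i+2)})$ up to powers of $L$. Since $\Lambda\ge1$, the claim follows.

If $w=O(\delta,q)$ and $\alpha+q>\Re\gamma$, then the spectral theorem for $\Lambda$ and integration in $x$ give
\[
\|(x\Lambda)^\alpha w\|_{\cH}\le C\|\Lambda^{\Re\gamma-\delta}f\|_{L^2(M)} .
\]
We use this with $\alpha=\nu$ for $u$, and with $\alpha=0$ and $\alpha=-\nu$ for $F$. It shows that \eqref{form} is a bounded form on $H^{\Re\gamma}(M)$, and that the terms containing $u-u_0$ or $F-F_0$ are compact.

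It remains to compare the resolvents. We have
\[
R(s)F_0-\chi_1R_0(s)F_0=-R(s)(D_s\chi_1-\chi_1D_s^0)R_0(s)F_0 .
\]
Here $(D_s\chi_1-\chi_1D^0_s)R_0(s)$ maps $\cH$ to $x^2\cH$. The operator $R(s)x^2$ is compact on $\cH$, because its transpose maps into $x^2\cH^2$. Hence $\Lambda^{-\gamma}(S-S_0)\Lambda^{-\gamma}$ is compact. All the bounds are locally uniform in $s$ once the poles have been cleared by a polynomial factor, so the family is meromorphic in norm.
\end{proof}

Since $S(s)$ is real for real $s$, it follows that $T(s)$ is then self-adjoint, and that the $A_{j,l}$ are formally self-adjoint.

\begin{prop}\label{functional}
For $|\Re\gamma|<1/4$ we have $S(n-s)S(s)=I$. The operator $T(s)$ is invertible for some $s$.
\end{prop}

\begin{proof}
Let $-1/4<\Re\gamma<0$, with $s$ non-real and not a pole. By \eqref{poisson},
\[
P(s)f-P(n-s)S(s)f=x^{n-s}\big(f-S(n-s)S(s)f\big)+O(x^{\Re s+1/2}).
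\]
This is a solution in $\cH$ with a non-real eigenvalue, so it vanishes. That proves the identity. It also shows that $T(n-s)$ has dense range. Being Fredholm of index zero, $T(n-s)$ is invertible.
\end{proof}

\section{Conformal geometry}\label{conf}

We now use the Einstein equation. Let $h_j$, $Z_j$, $a_j$ be the coefficients of $x^j$ in $h_x$, $Z$, $a$. They are polynomials in $L$. We recall the following from \cite[Chapter 4]{FG}. The tensors $h_j$ with $j<n$, and the function $a_n$, are independent of $L$, vanish when the index is odd, and are natural invariants of $h$. Moreover
\[
Z_n=BL+\tau,\qquad
\begin{cases}B=\frac n2E,& n\text{ even},\\ B=0,\ \ \tau=\frac n2E,& n\text{ odd}.\end{cases}
\]
Only $\tau$ depends on more than $h$.

By a \emph{monomial} we mean a contraction of covariant derivatives of the curvature of $h$, of $B$, of $\tau$, and, in the case of an operator, of the function $f$ on which it acts. We treat $B$ and $\tau$ as independent symbols. The \emph{weight} of a monomial is found by counting $1$ for each derivative, $2$ for each curvature factor, and $n$ for each factor $B$ or $\tau$. Its \emph{degree} is the number of factors $B$ or $\tau$. It is \emph{flat} if it contains no curvature and no derivative of $B$ or $\tau$.

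\begin{prop}\label{structure}
Each $V_j(L)$ is a universal linear combination of terms $L^e\times$ \textup{(}monomial of weight $j$\textup{)} with the following properties.
\begin{enumerate}
\item[(i)] $e$ is at most the number of factors $B$.
\item[(ii)] $j-n\cdot\text{\rm degree}$ is even.
\item[(iii)] Flat terms which do not differentiate $f$ have even degree.
\item[(iv)] For $n$ even, the flat terms in which $e$ equals the degree have as their symbol the coefficient of $x^j$ in \eqref{kasner}, with $b=BL$. For $n$ odd the same is true of all flat terms, with $b=\tau$.
\end{enumerate}
Properties \textup{(i)--(iii)} hold also for $p_j$, $r_j$ and $\Theta_j(V)$.
\end{prop}

\begin{proof}
For $j>n$, the equations \eqref{einstein} express $(j-n+\pa_L)Z_j$ and $(j-2+\pa_L)a_j$ in terms of earlier coefficients. The equation $\theta h_x=2h_x(Z+\frac anI)$ then gives $(j+\pa_L)h_j$ for $j\ge n$. For $c\ne0$ the operator $c+\pa_L$ is invertible on polynomials, and its inverse does not raise the power of $L$. So the statement about the weight, (i) and (ii) hold for $Z_j$, $a_j$, $h_j$ by induction. By \eqref{D} they hold for $V_j$.

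A product with a non-flat factor is non-flat, and so is any derivative of a coefficient. The natural invariants above and all the coefficients of $\Ric(h_x)$ consist of non-flat terms. Therefore the flat parts of $Z$ and $a$ obey the recursion obtained from \eqref{einstein} with $\Ric^\circ=0$, starting from $Z_n=BL+\tau$. This recursion is invariant under $Z\mapsto-Z$, so the flat part of $a$ is even in $(B,\tau)$. The flat terms of $V$ which do not differentiate $f$ are those of $-U$, and (iii) follows.

Applying $\pa_L$ makes $e$ smaller than the degree, and by (i) no later product can restore equality. So the terms described in (iv) obey the same recursion with $\pa_L$ omitted, starting from $Z_n=b$. Its unique solution is the Kasner solution of \S\ref{ex}. This proves (iv).

Finally, (i)--(iii) are preserved by composition and by the inverses that occur in \eqref{recursion}.
\end{proof}

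\begin{prop}\label{symbols}
The operator $A_{j,l}$ is a universal linear combination of monomials of weight $j$ which satisfy \textup{(ii)} and \textup{(iii)} and have at least $l$ factors $B$. Modulo monomials with more than $l$ such factors,
\begin{equation}\label{leading}
A_{j,l}\equiv\frac{l!}{2^{l+1}j}\,[L^l]\,\Theta_j(V),
\end{equation}
where $[L^l]$ denotes the coefficient of $L^l$. For $n$ even, $A_{j,l}$ has order at most $j-nl$, and its symbol of that order is
\begin{equation}\label{symbol}
\frac{l!}{2^{l+1}j}\,\kappa_{j,l}(B,\xi).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{poles}, $A_{j,l}$ is the sum of $2^{-l-1}l!\,\rho_l(s_0)$ and of multiples of Taylor coefficients of the $\rho_{l'}$ with $l'>l$. By (i), every monomial of $\rho_{l'}$ has at least $l'$ factors $B$. A term of $\rho_l$ whose construction involved $\pa_L$ has more than $l$ such factors. Omitting $\pa_L$ from \eqref{recursion} at $s=s_0$ turns $(j+\pa_L)^{-1}r_j$ into $\Theta_j(V)/j$. This proves \eqref{leading}.

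A monomial of weight $j$ with at least $l$ factors $B$ differentiates $f$ at most $j-nl$ times. Equality holds only if it is flat and has degree $l$. Now (iv) gives \eqref{symbol}.
\end{proof}

The results of \S\ref{scat} apply also to the Poincar\'e metrics of \cite{GZ}. Comparing \eqref{leading} with Theorem 1 of that paper shows that, for those metrics,
\begin{equation}\label{gjms}
\Theta_{2k}(V)=4k\,c_kP_k\qquad(k\le n/2\text{ if $n$ is even}).
\end{equation}
For $n$ odd their expansion is the one with $\tau=0$. For $n$ even, the left side involves only $a_n$ and the $h_j$ with $j<n$, so \eqref{gjms} holds for our metrics as well.

\section{Proofs of the main results}\label{pr}

\begin{proof}[Proof of Theorem \ref{t1}]
By (ii) there are no monomials of odd weight, so $A_{j,l}=0$ for odd $j$.

Let $m=m(k)$. A monomial of degree greater than $m$ has weight at least $n(m+1)\ge2k$. It can have weight $2k$ only if its degree is the odd number $m+1$, it is flat, and it does not differentiate $f$. This is excluded by (iii). So all monomials of weight $2k$ that occur have degree at most $m$, and $A_{2k,l}=0$ for $l>m$. If $E\equiv0$ then $B\equiv 0$, and $A_{2k,l}=0$ for all $l\geq1$.

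For $l\le m$ the pair $(2k,l)$ satisfies the hypothesis of Proposition \ref{positive}. So the symbol \eqref{symbol} is not identically zero at any point where $E\ne0$. For $l=0$ it equals $c_k|\xi|^{2k}$. This proves (a).

By the bound on the degree, every monomial of $A_{2k,m}$ has exactly $m$ factors $B$ and no factor $\tau$. Thus \eqref{leading} is an equality:
\begin{equation}\label{closed}
c_k\cP_k=\frac{m!}{2^{m+2}k}\,[L^m]\,\Theta_{2k}(V).
\end{equation}
Since $B$ is a natural tensor of $h$, the operator $\cP_k$ is natural. For $k\le n/2$ it equals $P_k$ by \eqref{gjms}. For $k>n/2$ we have $\Pi(n/2+k)=0$, and \eqref{inv} is the coefficient of $(s-n/2-k)^{-m-1}$ in \eqref{covariance}.

It remains to pass to an arbitrary conformal manifold. The identity \eqref{inv} is local. After a large dilation, any germ of a metric can be glued into a conformal class on $\mathbb S^n$ which is as close to the round one as we please. By \cite[Theorem A]{GL}, for $n\ge4$ such a class is the conformal infinity of an Einstein metric on the ball with a $C^2$ compactification. So \eqref{inv} holds for every germ.
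\end{proof}

To obtain \eqref{examples}, note that $V_i$ is independent of $L$ for $i\le n$, so that $[L]\Theta_{n+2}(V)=[L]V_{n+2}$. Since $h_2=-P$, the second equation of \eqref{einstein} gives $[L]a_{n+2}=E^{ij}P_{ij}$. Hence
\[
[L]V_{n+2}=-\nabla_iE^{ij}\nabla_j-E^{ij}P_{ij},
\]
which is the first formula. The second follows from \eqref{symbol} and $\kappa_{2n,2}=n^2\mu^2$.

\begin{proof}[Proof of the Corollary]
For $k>n/2$ we have $m(k)\ge1$, so the first two conditions are equivalent by Theorem \ref{t1}. By \eqref{covariance} the second implies the third. For constant $\Upsilon$, \eqref{covariance} gives
\[
e^{2k\Upsilon}\widehat A_{2k,0}=\sum_l\frac{(-2\Upsilon)^l}{l!}A_{2k,l},
\]
so the third implies the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $B=0$. Thus $A_{j,l}=0$ for $l\ge1$, and $A_{j,0}=\Theta_j(V)/(2j)$. By (ii), the degree of each monomial has the parity of $j$.

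If $j=2k$, the terms of degree zero sum to $c_kP_k$ by \eqref{gjms}. The others have degree at least two, so they require $k\ge n$ and have order at most $2k-2n$. By (iv), their symbol of that order is $\kappa_{2k,2}(\tau,\xi)/(4k)$.

If $j$ is odd, every monomial has degree at least one. So $j\ge n$ and the order is at most $j-n$. The case $j=n$ is excluded by (iii). For $j\ge n+2$ the symbol is $\kappa_{j,1}(\tau,\xi)/(2j)$.

By Proposition \ref{positive}, both symbols are non-zero wherever $\tau\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Dividing by $c(s)$ lowers the order of the pole at $n/2+k$ by one. So by Theorems \ref{t1} and \ref{t2}, the polar parts of $T(s)$ have finite rank except possibly at $s_0=n+1,n+2,\dots$. If $E\equiv0$ there are no exceptions. Propositions \ref{fredholm} and \ref{functional} and the meromorphic Fredholm theorem \cite[Appendix C]{DZ} show that $T(s)^{-1}$ is meromorphic away from the exceptional points. The formula
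\[
S(n-s)=c(s)^{-1}\Lambda^{-\gamma}T(s)^{-1}\Lambda^{-\gamma},\qquad\Re\gamma>0,
\]
gives the continuation. By Proposition \ref{functional} it agrees with \eqref{poisson} where both are defined.

From now on let $E\not\equiv0$, $s_0\in n+\NN$ and $\ep=s-s_0$. Write
\[
T(s)=\sum_{l\le m}\ep^{-l}T_l,
\]
where $m=m(k)$ if $n$ is even and $s_0=n/2+k$, and $m=1$ if $n$ is odd. The operators $T_0-I$ and $T_l$, $l\ne0$, are compact. For $1\le l\le m$ put
\[
B_l=\begin{cases}c_k^{-1}\Lambda^{-k}A_{2k,l}\Lambda^{-k},&n\text{ even},\\
-c(s_0)^{-1}\Lambda^{-j/2}A_{j,0}\Lambda^{-j/2},\quad j=2s_0-n,&n\text{ odd},\end{cases}
\]
and put $B_l=T_l=0$ for $l>m$. Then $B_l$ is a classical pseudodifferential operator of order $-nl$. For $l\le m$ its principal symbol $t_l$ does not vanish identically. Expanding $c(s)^{-1}$ and $\Lambda^{-\gamma}$ in $\ep$ shows that $T_m=B_m$, and that $T_l-B_l$ has order less than $-nl-1$ for $l\ge1$.

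\smallskip
\emph{Proof of} (b). For real $s$ the operator $T(s)$ is self-adjoint and has finitely many negative eigenvalues. Their number is locally constant wherever $T(s)$ is invertible. Fix the sign of $\ep$, and suppose that $\ep^{-m}t_m$ is negative somewhere. Then $\ep^{-m}B_m$ is negative definite on subspaces of arbitrarily large finite dimension. On each of them $T(s)$ is negative definite once $|\ep|$ is small enough. So the number of negative eigenvalues tends to infinity as $\ep\to0$. Hence $T(s)$ is non-invertible at a sequence of real points tending to $s_0$ from that side, and these give poles of $S$ tending to $n-s_0$.

If $m$ is odd, this applies to at least one sign of $\ep$. If $m=1$ it applies to both, since $\kappa_{j,1}$ takes both signs. We have $m=1$ when $n$ is odd and when $s_0=n+1$.

\smallskip
\emph{Proof of} (a). Let $\fS_q$ be the ideal of bounded operators on $L^2(M)$ whose $i$-th singular value is $O(i^{-q})$, and let $\fS_q^0$ be the ideal of those for which it is $o(i^{-q})$. We have $\fS_q\fS_{q'}\subset\fS_{q+q'}$, and the product lies in $\fS^0_{q+q'}$ if one of the factors lies in the smaller ideal. By the Weyl law of \cite{BS}, a classical operator of order $-nq<0$ lies in $\fS_q$, and lies in $\fS_q^0$ only if its principal symbol vanishes. In particular $T_l\in\fS_l$ and $T_l-B_l\in\fS_l^0$ for $l\ge1$.

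Suppose that $S$ is meromorphic at $n-s_0$. Then $T(s)^{-1}$ has no poles in a punctured disc about $s_0$. Testing its Laurent coefficients on smooth functions shows that $T(s)^{-1}=\sum_{p\le N}\ep^{-p}Y_p$ for some $N\geq0$, with bounded $Y_p$. Putting $Y_p=0$ for $p>N$, we have
\begin{equation}\label{inverse}
\sum_lT_lY_{p-l}=\delta_{p0}I .
\end{equation}

We claim that $Y_p\in\fS_q$ whenever $p\ge q\ge0$. This is trivial for $q=0$. For $q\geq1$ we use induction on $q$ and, for fixed $q$, downward induction on $p$. In \eqref{inverse}, the terms with $l<0$ lie in $\fS_q$ by the downward induction. Those with $1\le l\le q$ lie in $\fS_l\fS_{q-l}$, and those with $l>q$ lie in $\fS_l$. So $T_0Y_p\in\fS_q$. As $T_0$ is Fredholm, $Y_p\in\fS_q$, which proves the claim.

For $p\ge0$, equation \eqref{inverse} now reduces to
\[
Y_p+\sum_{l=1}^pB_lY_{p-l}\equiv\delta_{p0}I\mod\fS_p^0 .
\]
By induction $Y_p\equiv Q_p$ modulo $\fS_p^0$, where $Q_0=I$ and $Q_p=-\sum_{l=1}^pB_lQ_{p-l}$. The operator $Q_p$ is classical of order $-np$, and the principal symbols satisfy
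\[
\sum_{p\ge0}\sigma(Q_p)z^p=\Big(1+\sum_{l=1}^mt_lz^l\Big)^{-1}.
\]
At a point where $t_1\ne0$, the right side is not a polynomial. So $Q_p\notin\fS_p^0$ for some $p>N$, which contradicts $Y_p=0$.
\end{proof}

\end{document}
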